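\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sh}{\mathbin{\#}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
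\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notan}{Notation}
\setlist[enumerate]{font=\normalfont}

\begin{document}

\title{Necessary and sufficient conditions for higher differentiability\\ of operator functions in ideals of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cI$ be a symmetrically normed ideal of a von Neumann algebra $\cM$. Nikitopoulos proved that the map $\cI_{\sa}\ni b\mapsto f(a+b)-f(a)\in\cI$ is $C^k$ for every self-adjoint $a$ affiliated with $\cM$, assuming a Besov condition on $f$ and an integral inequality in $\cI$. We replace both assumptions by optimal ones. The condition on $\cI$ is invariance under pinchings $x\mapsto\sum_n r_nxr_n$; it is necessary already for $f(\lambda)=e^{i\lambda}$. The condition on $f$ is that its first $k$ divided differences have finite Haagerup norm and that translation be continuous in the last of these norms; it is necessary for $B(\ell^2)$, for the compact operators, and for each nonzero ideal of an algebra without type I summand. We also characterize the functions for which no assumption on $\cI$ is needed, both for arbitrary $a$ and for bounded $a$, and we give an explicit sufficient condition on $f$ that is strictly weaker than the Besov condition.
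\end{abstract}

\tableofcontents

\section{Introduction}

\begin{notan}
Throughout, $k\geq1$ is an integer, $f\colon\R\to\C$ is continuous, and $H$ is a complex Hilbert space of arbitrary dimension.
\begin{enumerate}[(a)]
\item An \textbf{ideal} of a unital $C^*$-algebra $\cA\subseteq B(H)$ always means a symmetrically normed ideal: a two-sided ideal $\cI$ with a complete norm such that $\|r\|\leq C_{\cI}\|r\|_{\cI}$ and $\|xry\|_{\cI}\leq\|x\|\,\|r\|_{\cI}\|y\|$ for $r\in\cI$ and $x,y\in\cA$. Its self-adjoint part is $\cI_{\sa}$.
\item For a self-adjoint operator $a$ and $b\in B(H)_{\sa}$, put $f_a(b)\coloneqq f(a+b)-f(a)$. Writing $f_a(b)\in\cI$ means that this operator is densely defined and extends to an element of $\cI$.
\item Let $\cI$ be an ideal of a von Neumann algebra $\cM$. We say that $f$ is $\boldsymbol{C^k}$ \textbf{along} $\cI$ if, for every self-adjoint $a$ affiliated with $\cM$, the map $f_a\colon\cI_{\sa}\to\cI$ is everywhere defined and $k$-times continuously Fr\'echet differentiable for $\|\cdot\|_{\cI}$.
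\item For $f\in C^m(\R)$, the $m^{\text{th}}$ divided difference is denoted by $f^{[m]}$. It is a symmetric continuous function on $\R^{m+1}$.
\end{enumerate}
\end{notan}

\subsection{Known results}

Daletskii and Krein \cite{DK} were the first to express the derivatives of $t\mapsto f(a+tb)$ as multiple operator integrals (MOIs) of divided differences. For unbounded $a$, Peller \cite{Peller} obtained $k$ derivatives in the operator norm when $f\in PB^1(\R)\cap PB^k(\R)$. Here $PB^m(\R)$ consists of the functions in the homogeneous Besov space $\dot B^{m,\infty}_1(\R)$ with bounded $m^{\text{th}}$ derivative. Azamov, Carey, Dodds, and Sukochev \cite{ACDS} treated ideals with a closure property called property (F), for a smaller class of functions. Our starting point is the following result, Theorem 1.2.2 in \cite{N}.

\begin{thm}[Nikitopoulos]\label{thm.N}
If $\cI$ is an integral symmetrically normed ideal of a von Neumann algebra and $f\in PB^1(\R)\cap PB^k(\R)$, then $f$ is $C^k$ along $\cI$.
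\end{thm}

The hypothesis on $\cI$ asks that weak$^*$ integrals $\int A(\sigma)\,r\,B(\sigma)\,\rho(d\sigma)$ with $r\in\cI$ lie in $\cI$ and have norm at most $\|r\|_{\cI}\int\|A\|\,\|B\|\,d\rho$. The proof in \cite{N} applies to a class $OC^{[k]}(\R)$ defined by integral projective tensor products. It covers the ideals induced by fully symmetric spaces, and so addresses Problem 5.3.22 in \cite{ST}. For bounded $a$, the recent paper \cite{NLFC} handles all ideals of unital $C^*$-algebras when the divided differences of $f$ belong locally to projective tensor products. All these conditions are sufficient ones.

Converse results are known for $k=1$. A function is operator Lipschitz exactly when its first divided difference is a Schur multiplier, and Gateaux and Fr\'echet differentiability in the operator norm define the same class of functions. Please see \cite{ABF,Pedersen,KS} and the survey \cite{AP}. As for ideals of $B(\ell^2)$, Kaftal and Weiss \cite{KW} proved that invariance under taking diagonals is equivalent to closure under submajorization. McDonald, Sukochev, and Zanin \cite{MSZ} showed that a quasi-Banach ideal of $B(\ell^2)$ with the Fatou property is closed under submajorization as soon as some bounded differentiable function, whose derivative does not vanish at infinity, is Lipschitz for its quasi-norm.

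\begin{rem}[Other related work]
For the Schatten ideals $\cS_p$ with $1<p<\infty$, conditions on the ordinary derivatives of $f$ suffice \cite{LMS,LMM}. Differentiability along lines in noncommutative $L^p$ spaces, $1<p<\infty$, is treated in \cite{CCGP}.
\end{rem}

\subsection{Main results}

We first describe the two conditions that replace the hypotheses of Theorem \ref{thm.N}.

\begin{defi}[Properties of ideals]
A \textbf{pinching} of a von Neumann algebra $\cM$ is a map $\cP(x)=\sum_nr_nxr_n$, where $(r_n)$ is a countable family of orthogonal projections in $\cM$ with sum $1$. An ideal $\cI$ is \textbf{pinching invariant} if $\cP(\cI)\subseteq\cI$ for every pinching $\cP$. It is \textbf{ample} if it contains orthogonal nonzero projections $e_1,e_2,\ldots$ such that $\sup_d\|e_d\|_{\cI}<\infty$ and $e_d\cM e_d$ contains a unital copy of the $d\times d$ matrices.
\end{defi}

Pinching invariance involves no norm estimate. It follows from the hypothesis of Theorem \ref{thm.N} and also from property (F). Examples are given in Section \ref{sec.ex}.

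\begin{defi}[Haagerup norm and the spaces $OD^k(\R)$, $OD^k_0(\R)$]\label{def.OD}
Let $m\geq1$ and $X_0,\ldots,X_m\subseteq\R$. A \textbf{factorization} of $\varphi\colon X_0\times\cdots\times X_m\to\C$ is an identity
\begin{equation}\label{eq.fact}
\varphi(\lambda_0,\ldots,\lambda_m)=\alpha_0(\lambda_0)\alpha_1(\lambda_1)\cdots\alpha_m(\lambda_m),\qquad\alpha_j\colon X_j\to B(K_{j+1};K_j),
\end{equation}
where the $K_j$ are Hilbert spaces and $K_0=K_{m+1}=\C$. Let $\|\varphi\|_{\h}\in[0,\infty]$ be the infimum of $\prod_j\sup_\lambda\|\alpha_j(\lambda)\|$ over all factorizations. For $f\in C^k(\R)$ and $1\leq m\leq k$, put
\[
[f]_m\coloneqq\big\|f^{[m]}\big\|_{\h}\quad\text{and}\quad\|f\|_{(k)}\coloneqq[f]_1+\cdots+[f]_k.
\]
We define
\[
OD^k(\R)\coloneqq\Big\{f\in C^k(\R):\|f\|_{(k)}<\infty\text{ and }\lim_{s\to0}\,[f(\cdot+s)-f]_k=0\Big\}.
\]
Let $\cR$ be the span of $\lambda\mapsto\lambda$ and the rational functions bounded on $\R$. Then $OD^k_0(\R)$ is the set of $f\in C^k(\R)$ such that $\inf_{r\in\cR}\|f-r\|_{(k)}=0$.
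\end{defi}

\begin{thm}[The optimal class of functions]\label{thm.A}
The following are equivalent.
\begin{enumerate}[(i)]
\item $f\in OD^k(\R)$.
\item $f$ is $C^k$ along every pinching invariant ideal of every von Neumann algebra.
\item For every self-adjoint $a$ on $\ell^2$ and $b\in B(\ell^2)_{\sa}$, the curve $t\mapsto f_a(tb)$ takes values in $B(\ell^2)$ and is $k$-times norm differentiable at $0$.
\item There is an ample ideal $\cI$ of some von Neumann algebra such that, for every affiliated self-adjoint $a$, the $\cI$-valued map $f_a$ is defined near $0\in\cI_{\sa}$ and is $k$-times Fr\'echet differentiable at $0$.
\end{enumerate}
In this case, the derivatives in {\rm(ii)} are given, in the MOI notation of Section \ref{sec.MOI}, by
\begin{equation}\label{eq.der}
D^kf_a(c)[b_1,\ldots,b_k]=\sum_{\pi\in S_k}f^{[k]}(a+c,\ldots,a+c)\sh[b_{\pi(1)},\ldots,b_{\pi(k)}].
\end{equation}
\end{thm}
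\begin{proof}
Theorem \ref{thm.suff} gives (i)$\Rightarrow$(ii) and \eqref{eq.der}. Taking $\cI=B(\ell^2)$ in (ii) gives (iii) and (iv). Each of these implies (i) by Proposition \ref{prop.nec}.
\end{proof}

For instance, let $\cM$ be a type II algebra with a faithful normal semifinite trace, and let $E$ be any nonzero fully symmetric space of measurable operators. Then $f$ is $C^k$ along $E\cap\cM$ if and only if $f\in OD^k(\R)$. For these ideals, this gives an exact answer to the problem from \cite{ST} studied in \cite{N}. The next result applies to all symmetric spaces, fully symmetric or not.

\begin{thm}[Arbitrary ideals]\label{thm.B}
A function $f$ is $C^k$ along every ideal of every von Neumann algebra if and only if $f\in OD^k_0(\R)$. In this case, \eqref{eq.der} holds.
\end{thm}
\begin{proof}
Sufficiency is part of Theorem \ref{thm.suff}. Necessity follows from Theorem \ref{thm.A} and Proposition \ref{prop.OD0}.
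\end{proof}

The second part of the following theorem identifies all pairs $(f,\cI)$, with $f$ as in Theorem \ref{thm.N}, for which the conclusion of that theorem is true.

\begin{thm}[The optimal class of ideals]\label{thm.C}
Let $\cI$ be an ideal of a von Neumann algebra.
\begin{enumerate}[(i)]
\item Suppose that $f\in OD^k(\R)$ and $f'(\lambda)$ has no limit as $|\lambda|\to\infty$. Then $f$ is $C^k$ along $\cI$ if and only if $\cI$ is pinching invariant.
\item Suppose that $f\in PB^1(\R)\cap PB^k(\R)$. Then $f$ is $C^k$ along $\cI$ if and only if $\cI$ is pinching invariant or $f'(\lambda)$ has a limit as $|\lambda|\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Use Theorem \ref{thm.suff}, Proposition \ref{prop.pinchnec}, and Lemma \ref{lem.approx}(iv).
\end{proof}

When $a$ is bounded, differentiability in the single space $B(\ell^2)$ implies it in all ideals.

\begin{thm}[Bounded operators]\label{thm.D}
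The following are equivalent.
\begin{enumerate}[(i)]
\item On each compact interval, $f$ agrees with a member of $OD^k(\R)$.
\item $f_a\in C^k(\cI_{\sa};\cI)$ for every unital $C^*$-algebra $\cA$, every ideal $\cI$ of $\cA$, and every $a\in\cA_{\sa}$.
\item The map $B(\ell^2)_{\sa}\ni a\mapsto f(a)\in B(\ell^2)$ is $k$-times Fr\'echet differentiable.
\end{enumerate}
\end{thm}

This is proved in Section \ref{sec.nec}. To state an explicit condition, fix a Schwartz function $\eta$ whose Fourier transform is $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $n\in\Z$ and $y>0$, put
\[
\eta_n\coloneqq2^n\eta(2^n\cdot),\qquad V_nf\coloneqq\eta_n*f,\qquad\Delta_nf\coloneqq V_nf-V_{n-1}f,\qquad\Pi_y(t)\coloneqq\frac{y}{\pi(t^2+y^2)}.
\]
Then $PB^1(\R)\cap PB^k(\R)$ consists of the Lipschitz functions with $\sum_{n\in\Z}(2^n+2^{nk})\|\Delta_nf\|_\infty<\infty$. We can move the supremum outside this sum.

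\begin{thm}[An explicit condition]\label{thm.E}
Let $f$ be Lipschitz, and put $\omega_n\coloneqq\Pi_{2^{-n}}*|\Delta_nf|$. If $\sum_{n\leq0}2^n\omega_n$ is bounded on $\R$ and $\sum_{n\geq1}2^{nk}\omega_n$ converges uniformly on $\R$, then $f\in OD^k(\R)$. These conditions define a class strictly larger than $PB^1(\R)\cap PB^k(\R)$.
\end{thm}

The proof is in Appendix \ref{app.E}. For $k=1$, this is a form of the Arazy--Barton--Friedman condition \cite{ABF}.

Two estimates drive the sufficiency proofs. The first (Theorem \ref{thm.dom}) bounds the image of a positive operator $b$ under a doubly substochastic map by a pinching of $wbw^*$, in an arbitrary von Neumann algebra. The second (Proposition \ref{prop.GT}) combines the symmetry of divided differences with the noncommutative Grothendieck inequality.

\begin{rem}[Scope]
Membership in $OD^k(\R)$ is a factorization condition, like the Schur multiplier criterion for operator Lipschitz functions. We do not give a real-variable description of it, but Proposition \ref{prop.first} shows that it cannot in general be replaced by first order conditions on the derivatives of $f$. Theorem \ref{thm.A} and \cite{N} imply $OC^{[k]}(\R)\subseteq OD^k(\R)$; we do not decide whether this inclusion is strict. Finally, an individual ideal that is not ample, such as $\cS_2$, may admit more functions.
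\end{rem}

\section{Preliminaries}

The material in this section is essentially known. We arrange it in the form that we need.

\subsection{The Haagerup norm}

If the sets $X_j$ are finite, then $\|\cdot\|_{\h}$ is the norm of the Haagerup tensor product $\ell^\infty(X_0)\otimes_{\h}\cdots\otimes_{\h}\ell^\infty(X_m)$. We use two standard facts about this case; please see \cite{CS,ER,AP}. First, every linear functional of norm at most one has the form
\begin{equation}\label{eq.CS}
g_0\otimes\cdots\otimes g_m\mapsto\la\pi_0(g_0)Y_1\pi_1(g_1)\cdots Y_m\pi_m(g_m)\xi,\xi'\ra,
\end{equation}
where $\pi_j$ is a unital $*$-representation on a Hilbert space $H_j$, the $Y_j\colon H_j\to H_{j-1}$ are contractions, and $\|\xi\|,\|\xi'\|\leq1$. Second, for $m=1$ the norm is the Schur multiplier norm:
\begin{equation}\label{eq.Schur}
\|\varphi\|_{\h}=\sup\big\{\big\|[\xi_\lambda\varphi(\lambda,\mu)\xi'_\mu]\big\|_{\cS_1}:\|\xi\|_{\ell^2}=\|\xi'\|_{\ell^2}=1\big\}.
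\end{equation}
For self-adjoint $a_0,\ldots,a_m$ with finite spectra and bounded $b_1,\ldots,b_m$, write
\begin{equation}\label{eq.finite}
\varphi(a_0,\ldots,a_m)\sh[b_1,\ldots,b_m]\coloneqq\sum_{\lambda_0,\ldots,\lambda_m}\varphi(\lambda_0,\ldots,\lambda_m)\,1_{\{\lambda_0\}}(a_0)\,b_1\cdots b_m\,1_{\{\lambda_m\}}(a_m).
\end{equation}

\begin{lem}\label{lem.h}
Let $\varphi$ be as in Definition \ref{def.OD}, with all $X_j=\R$ in {\rm(ii)} and {\rm(iii)}.
\begin{enumerate}[(i)]
\item $\|\varphi\|_{\h}$ is the supremum of the norms of the restrictions of $\varphi$ to products of finite sets. When it is finite, the infimum defining it is attained.
\item If $\varphi$ is continuous and $\|\varphi\|_{\h}\leq1$, then it has a factorization with separable $K_j$ and contractive, weakly continuous $\alpha_j$. If also $\varphi$ lies in the algebraic tensor power $\cC^{\otimes(m+1)}$ of a linear space $\cC$ of functions, then the $\alpha_j$ may be taken to be finite matrices over $\cC$.
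\item $\|\varphi\|_{\h}\leq2^m\sup\|\varphi(A,\ldots,A)\sh[B,\ldots,B]\|$, where $A$ and $B$ run over Hermitian matrices of all sizes with $\|B\|\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose nearly optimal factorizations of the finite restrictions, normalized so that $\alpha_1,\ldots,\alpha_m$ are contractive, and take an ultraproduct as the finite sets increase and the error tends to zero.

(ii) Start with a contractive factorization. In $K_j$, call $\alpha_j(\lambda_j)\cdots\alpha_m(\lambda_m)1$ a right vector and $(\alpha_0(\lambda_0)\cdots\alpha_{j-1}(\lambda_{j-1}))^*1$ a left vector. Restrict the factorization to the closed spans of the right vectors, and then compress it to the closed spans of the resulting left vectors. This preserves \eqref{eq.fact}, and now both families are total in $K_j$ for $1\leq j\leq m$. The coefficient of $\alpha_j(\lambda)$ between a right and a left vector is $\varphi$ with all variables but the $j^{\text{th}}$ frozen. Hence $\alpha_j$ is weakly continuous, and the right vectors with rational parameters are total. If $\varphi\in\cC^{\otimes(m+1)}$, then the matrix of inner products between right and left vectors has finite rank. So $\dim K_j<\infty$, and every coefficient of $\alpha_j$ is a finite linear combination of the frozen functions, which lie in $\cC$.

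(iii) Restrict $\varphi$ to a product of finite sets, and write a norming functional as in \eqref{eq.CS}. We may assume that the $H_j$ are finite dimensional: replace $H_m$ by the $\pi_m$-invariant subspace generated by $\xi$, and then successively $H_{j-1}$ by the $\pi_{j-1}$-invariant subspace generated by $Y_jH_j$. Let $A_j$ be the image under $\pi_j$ of the identity function, and $A\coloneqq\bigoplus_jA_j$. Let $Y$ be the block matrix with $Y_j$ in position $(j-1,j)$ and zeros elsewhere, and $B\coloneqq(Y+Y^*)/2$. The $(0,m)$ block of $\varphi(A,\ldots,A)\sh[B,\ldots,B]$ is $2^{-m}\varphi(A_0,\ldots,A_m)\sh[Y_1,\ldots,Y_m]$. Pair it with $\xi$ and $\xi'$, and use (i).
\end{proof}

By (i), $\|\cdot\|_{\h}$ satisfies the triangle inequality for sums and integrals and is lower semicontinuous under pointwise convergence. It dominates the supremum norm, and tensoring factorizations shows that it is submultiplicative. We use these properties freely.

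\subsection{Multiple operator integrals and perturbation formulas}\label{sec.MOI}

We define MOIs as in \cite{JTT,ANP}. Let $\varphi\colon\R^{m+1}\to\C$ be continuous with $\|\varphi\|_{\h}<\infty$, and take a bounded, weakly continuous factorization through separable spaces. For a self-adjoint $a$ on $H$, evaluating the matrix entries of $\alpha_j$ at $a$ gives an operator $\alpha_j(a)\colon H\otimes K_{j+1}\to H\otimes K_j$ of norm at most $\sup_\lambda\|\alpha_j(\lambda)\|$. For self-adjoint $a_0,\ldots,a_m$ and bounded $b_1,\ldots,b_m$, set
\begin{equation}\label{eq.MOI}
\varphi(a_0,\ldots,a_m)\sh[b_1,\ldots,b_m]\coloneqq\alpha_0(a_0)(b_1\otimes1)\alpha_1(a_1)\cdots(b_m\otimes1)\alpha_m(a_m).
\end{equation}
This agrees with \eqref{eq.finite} for finite spectra. Fix finite-valued Borel functions $\theta_n\colon\R\to\R$ converging locally uniformly to the identity. Since $\alpha_j(\theta_n(a))\to\alpha_j(a)$ weakly, \eqref{eq.MOI} equals the iterated weak limit
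\begin{equation}\label{eq.iter}
\lim_{n_0\to\infty}\cdots\lim_{n_m\to\infty}\varphi(\theta_{n_0}(a_0),\ldots,\theta_{n_m}(a_m))\sh[b_1,\ldots,b_m].
\end{equation}
Thus it is independent of the factorization and linear in $\varphi$. By \eqref{eq.iter} and dominated convergence, it agrees with the MOI in \cite{N} for integral projective decompositions with continuous factors. Its norm is at most $\|\varphi\|_{\h}\prod_j\|b_j\|$, and it is weakly continuous in each $b_j$ on bounded sets. It lies in a von Neumann algebra $\cM$ if the $b_j$ do and the $a_j$ are affiliated with $\cM$.

\begin{lem}[Perturbation formulas]\label{lem.pert}
Let $a$ be self-adjoint, $c\in B(H)_{\sa}$, and $a'\coloneqq a+c$. If $f\in C^1(\R)$ and $[f]_1<\infty$, then
\begin{equation}\label{eq.pert0}
f(a')-f(a)=f^{[1]}(a',a)\sh c.
\end{equation}
If $m\geq1$, $f\in C^{m+1}(\R)$, and $\|f\|_{(m+1)}<\infty$, then
\begin{equation}\label{eq.pert}
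f^{[m]}(\ldots,a',\ldots)\sh b-f^{[m]}(\ldots,a,\ldots)\sh b=f^{[m+1]}(\ldots,a',a,\ldots)\sh[b_1,\ldots,b_j,c,b_{j+1},\ldots,b_m].
\end{equation}
Here $b=[b_1,\ldots,b_m]$, $0\leq j\leq m$, and the dots stand for $j$ fixed self-adjoint operators on the left and $m-j$ on the right.
\end{lem}
\begin{proof}
We use spectral cutoffs, as in Section 4.2 of \cite{N}. Put
\[
\psi(\ldots,\lambda,\mu,\ldots)\coloneqq f^{[m]}(\ldots,\lambda,\ldots)-f^{[m]}(\ldots,\mu,\ldots)=(\lambda-\mu)f^{[m+1]}(\ldots,\lambda,\mu,\ldots).
\]
For operators with finite spectra and any bounded $q$, \eqref{eq.finite} gives
\[
\psi(\ldots,x',x,\ldots)\sh[\ldots,q,\ldots]=f^{[m+1]}(\ldots,x',x,\ldots)\sh[\ldots,x'q-qx,\ldots].
\]
Take $q\coloneqq p'_Np_N$, where $p_N\coloneqq1_{[-N,N]}(a)$ and $p_N'\coloneqq1_{[-N,N]}(a')$. Then $\theta_{n'}(a')q-q\theta_n(a)\to p_N'cp_N$ in norm. For $m\geq1$ we have $\|\psi\|_{\h}<\infty$, so \eqref{eq.iter} yields
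\[
\psi(\ldots,a',a,\ldots)\sh[\ldots,p_N'p_N,\ldots]=f^{[m+1]}(\ldots,a',a,\ldots)\sh[\ldots,p_N'cp_N,\ldots].
\]
Letting $N\to\infty$ proves \eqref{eq.pert}. For $m=0$, the same limits give $(f(a')p_N')p_N-p_N'(f(a)p_N)=f^{[1]}(a',a)\sh[p_N'cp_N]$. Take matrix coefficients between vectors in $\operatorname{dom}f(a)\cap\operatorname{dom}f(a')$ and let $N\to\infty$. This subspace contains $\operatorname{dom}a$ because $f$ is Lipschitz, so \eqref{eq.pert0} follows.
\end{proof}

\section{Ideals of von Neumann algebras}

In this section, $\cM\subseteq B(H)$ is a von Neumann algebra. If $\cI$ is an ideal of $\cM$ and $x\in\cI$, then $x^*$ and $|x|$ lie in $\cI$ and have the same norm as $x$, by polar decomposition. If $x\in\cM$ and $0\leq x\leq y\in\cI$, then $x=dyd^*$ for a contraction $d\in\cM$, so $x\in\cI$ and $\|x\|_{\cI}\leq\|y\|_{\cI}$. For the comparison theory of projections and for traces, we refer to Chapters 6 and 8 of \cite{KR}.

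\subsection{Examples of ideals}\label{sec.ex}

\begin{ex}[Pinching invariant ideals]
With $u_t\coloneqq\sum_ne^{2\pi int}r_n$, we have $\cP(x)=\int_0^1u_txu_t^*\,dt$. So integral symmetrically normed ideals are pinching invariant. By Theorem 1.2.1 in \cite{N}, these include $\cM$, separable ideals, the compact operators, and the ideals $E\cap\cM$ with $E$ fully symmetric. Ideals with property (F) are also pinching invariant. Indeed, such an ideal contains the strong$^*$ limits of its $\|\cdot\|_{\cI}$-bounded nets, and $\sum_{n\leq N}r_nxr_n$ is the average of $uxu$ over $u=\sum_{n\leq N}\pm r_n$.
\end{ex}

\begin{ex}[Ample ideals]
If $\dim H=\infty$, then $B(H)$ and the compact operators are ample. If $\cM$ has no type I summand, then every nonzero ideal is ample. Indeed, it contains a nonzero projection $e$. We can write $e=\sum_de_d$ with $e_d\neq0$ and split $e_d$ into $d$ equivalent projections, and $\|e_d\|_{\cI}\leq\|e\|_{\cI}$.
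\end{ex}

\begin{ex}[A test ideal]\label{ex.J}
In $\ell^\infty(\N;B(\ell^2))$, let $\cJ$ be the closure of the sequences $(x_n)$ of uniformly bounded rank in the norm $\sup_n\|x_n\|_{\cS_1}$. This is an ideal. If $x$ is within $\e$ of a sequence with ranks at most $d$, then $\|x_n\|_{\cS_1}\leq d\|x_n\|+\e$. Therefore,
\begin{equation}\label{eq.J}
x\in\cJ\ \text{ and }\ \|x_n\|\to0\quad\Longrightarrow\quad\|x_n\|_{\cS_1}\to0.
\end{equation}
Since $n^{-1}I_n$ is the diagonal of a rank one projection, $\cJ$ is not pinching invariant.
\end{ex}

\subsection{Domination by pinchings}

Call $\Phi\colon\cM\to\cM$ \textbf{doubly substochastic} if $\Phi(x)=\sum_jc_jxc_j^*$ for a countable family in $\cM$ with $\sum_jc_jc_j^*\leq1$ and $\sum_jc_j^*c_j\leq1$. Such a map commutes with multiplication by central elements, and $\tau\circ\Phi\leq\tau$ on $\cM_+$ for every normal trace $\tau$. The next theorem takes over the role played in \cite{KW,MSZ} by the Schur--Horn theorem. Its proof imitates the greedy construction of a prefix code from Kraft's inequality.

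\begin{thm}[Domination by a pinching]\label{thm.dom}
If $\Phi$ is doubly substochastic and $b\in\cM_+$, then there are $w\in\cM$ with $\|w\|^2\leq2$ and a pinching $\cP$ such that $\Phi(b)\leq8\,\cP(wbw^*)$.
\end{thm}
\begin{proof}
Assume $\|b\|\leq1$, and put $y\coloneqq\Phi(b)$. For $m\geq0$, define
\[
p_m\coloneqq1_{(2^{-m-1},2^{-m}]}(b),\quad q_m\coloneqq1_{(2^{1-m},2^{2-m}]}(y),\quad P_m\coloneqq\sum_{n\leq m}p_n,\quad b_m\coloneqq\sum_{n\leq m}2^{-n}p_n.
\]
Then $y\leq4\sum_m2^{-m}q_m$. Since $b\leq b_m+2^{-m-1}$, we also have
\begin{equation}\label{eq.y}
y\leq\Phi(b_m)+2^{-m-1}.
\end{equation}
We shall construct countably many partial isometries $v_i\in\cM$, each with a level $m(i)\geq0$ and a weight $t_i>0$, such that
\begin{enumerate}[(a)]
\item the projections $r_i\coloneqq v_iv_i^*$ are orthogonal, and $\sum_{m(i)=m}r_i=q_m$ for each $m$;
\item $t_iv_ibv_i^*\geq2^{-m(i)-1}r_i$; and
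\item $\sum_it_iv_i^*v_i\leq2$.
\end{enumerate}
This suffices. By (a) and (c), the series $w\coloneqq\sum_it_i^{1/2}v_i$ converges strongly and $w^*w\leq2$. For the pinching by the $r_i$ and $1-\sum_ir_i$, we get
\[
\cP(wbw^*)=\sum_it_iv_ibv_i^*\geq\sum_m2^{-m-1}q_m\geq y/8.
\]

Let $\zeta_n$ be the central projection such that $(1-\zeta_n)p_n$ is finite and $\zeta_np_n$ is zero or properly infinite, with central support $\zeta_n$. Put $z_m\coloneqq\zeta_0\vee\cdots\vee\zeta_m$. We cover $z_mq_m$ and $(1-z_m)q_m$ separately.

\emph{Step 1: the infinite part.} Write $\zeta_np_n=\sum_{m\geq n}p_{n,m}$ with $p_{n,m}\sim\zeta_np_n$. The projections $E_m\coloneqq\sum_{n\leq m}p_{n,m}\leq P_m$ are orthogonal. Each $E_m$ is equivalent to $G_m\coloneqq\sum_{n\leq m}\zeta_np_n$, which is zero or properly infinite and has central support $z_m$. Consequently, every finite projection under $z_m$ is $\precsim E_m$, and so is every countable join of projections that are $\precsim E_m$. Since $z_mP_m-G_m$ is finite, $z_mP_m\precsim E_m$.

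Let $s$ be the join of the range projections of the operators $c_jP_m$. Then $z_ms\precsim E_m$. The operator $\Phi(b_m)$ vanishes on $(1-s)H$, so \eqref{eq.y} gives $q_m\wedge(1-s)=0$, whence $q_m\precsim s$. We can therefore choose $v$ with $vv^*=z_mq_m$ and $v^*v\leq E_m$. Give it level $m$ and weight $1$. Condition (b) holds because $b\geq2^{-m-1}P_m$. Together, these partial isometries contribute at most $\sum_mE_m\leq1$ to (c).

\emph{Step 2: the finite part.} The remaining indices are the pairs $(n,\sigma)$, where $n\geq0$ and $\sigma$ is a finite, possibly empty, binary word. Such a pair has level $n+|\sigma|$ and weight $2^{-|\sigma|}$. We treat the levels in increasing order, and the finitely many pairs of one level in any order. Write $e_{n,\sigma}\coloneqq v_{n,\sigma}^*v_{n,\sigma}$. On reaching a pair $(n,\sigma)$ of level $m$, let
\[
S\coloneqq p_n-\sum_{\rho\text{ a proper prefix of }\sigma}e_{n,\rho},
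\]
and let $D$ be the part of $(1-z_m)q_m$ not yet covered by range projections. By the comparison theorem, we can choose $v_{n,\sigma}$ so that $e_{n,\sigma}\leq S$, $r_{n,\sigma}\leq D$, and the remainders $S-e_{n,\sigma}$ and $D-r_{n,\sigma}$ have orthogonal central supports. Inductively, $S$ and $D$ are always projections. Condition (b) holds because $b\geq2^{-n-1}p_n$. For every $\ell\geq0$,
\begin{equation}\label{eq.Kraft}
\sum_{|\sigma|\leq\ell}2^{-|\sigma|}e_{n,\sigma}=2^{-\ell}\sum_{|\sigma|=\ell}\ \sum_{\rho\text{ a prefix of }\sigma}e_{n,\rho}\leq p_n.
\end{equation}
So these partial isometries also contribute at most $1$ to (c).

\emph{Step 3: nothing is left uncovered.} Suppose that a projection $0\neq D\leq(1-z_m)q_m$ remains at the end of level $m$, and let $z\leq1-z_m$ be its central support. Then $z(S-e_{n,\sigma})=0$ for every pair of level $m$. Thus \eqref{eq.Kraft}, with $\ell=m-n$, becomes an equality after multiplication by $z$. Summing over $n\leq m$ with weights $2^{-n}$ gives
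\begin{equation}\label{eq.used}
zb_m=z\sum_{n+|\sigma|\leq m}2^{-n-|\sigma|}e_{n,\sigma}.
\end{equation}
The projection $zP_m$ is finite. It is nonzero, since otherwise \eqref{eq.y} would give $zy\leq2^{-m-1}$ and hence $zq_m=0$. Extend a normal tracial state of $zP_m\cM zP_m$ to a normal trace $\tau\colon\cM_+\to[0,\infty]$ with $\tau(1-z)=0$. We have $\tau(D)>0$, because $D$ has central support $z$ and $\tau\neq0$. Since $\tau(e_{n,\sigma})=\tau(r_{n,\sigma})$, \eqref{eq.used} implies
\[
\tau(b_m)+2^{-m}\tau(D)\leq\sum_{l\leq m}2^{-l}\tau(q_l).
\]
On the other hand, with $Q\coloneqq\sum_{l\leq m}q_l$, \eqref{eq.y} gives $\sum_{l\leq m}2^{-l}q_l\leq Q(y-2^{-m-1})Q\leq Q\Phi(b_m)Q$. So the right side above is at most $\tau(b_m)\leq1$. This contradiction proves (a).
\end{proof}

\begin{cor}\label{cor.kappa}
If $\cI$ is pinching invariant, then there is $\kappa<\infty$ such that $\Phi(b)\in\cI$ and $\|\Phi(b)\|_{\cI}\leq\kappa\|b\|_{\cI}$ for all doubly substochastic $\Phi$ and all positive $b\in\cI$.
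\end{cor}
\begin{proof}
Membership follows from Theorem \ref{thm.dom}. The bound follows by a familiar summation argument (compare Section 3 of \cite{MSZ}). If there were no $\kappa$, we could find $\Phi_n$ and $b_n\geq0$ with $\|b_n\|_{\cI}\leq2^{-n}$ and $\|\Phi_n(b_n)\|_{\cI}\geq n2^n$. Then $b\coloneqq\sum_{n\geq1}b_n\in\cI$, the map $\Phi\coloneqq\sum_{n\geq1}2^{-n}\Phi_n$ is doubly substochastic, and $\Phi(b)\geq2^{-n}\Phi_n(b_n)$. Hence $\|\Phi(b)\|_{\cI}\geq n$ for every $n$, which is absurd.
\end{proof}

\subsection{MOIs in ideals}

The first estimate separates the outer row and column in \eqref{eq.MOI}, as is done for Schatten classes in \cite{ANP}.

\begin{prop}[Pinching invariant ideals]\label{prop.PI}
Let $\cI$ be a pinching invariant ideal of $\cM$, let $a_0,\ldots,a_m$ be self-adjoint and affiliated with $\cM$, and let $\varphi$ be continuous with $\|\varphi\|_{\h}<\infty$. If $b_1,\ldots,b_m\in\cI$, then $T\coloneqq\varphi(a_0,\ldots,a_m)\sh[b_1,\ldots,b_m]\in\cI$ and
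\[
\|T\|_{\cI}\leq\kappa\,C_{\cI}^{m-1}\|\varphi\|_{\h}\|b_1\|_{\cI}\cdots\|b_m\|_{\cI}.
\]
\end{prop}
\begin{proof}
We may assume that $\|b_j\|_{\cI}\leq1$ and that the $\alpha_j$ in \eqref{eq.MOI} are contractive. Using the polar decompositions of $b_1$ and $b_m$, write $T=RXS$, where
\[
R\coloneqq\alpha_0(a_0)\big(|b_1^*|^{1/2}\otimes1\big),\qquad S\coloneqq\big(|b_m|^{1/2}\otimes1\big)\alpha_m(a_m),\qquad\|X\|\leq C_{\cI}^{m-1}.
\]
The entries of the row $\alpha_0(a_0)$ and the column $\alpha_m(a_m)$ are normal. Therefore, $RR^*=\Phi(|b_1^*|)$ and $S^*S=\Psi(|b_m|)$ for doubly substochastic maps $\Phi$ and $\Psi$. If $T=v|T|$ is the polar decomposition, then the Cauchy--Schwarz inequality gives
\[
|T|=v^*RXS\leq\tfrac12\|X\|\,(v^*RR^*v+S^*S).
\]
Now apply Corollary \ref{cor.kappa}.
\end{proof}

For arbitrary ideals we use Haagerup's form of the noncommutative Grothendieck inequality \cite{Haagerup}: if $W$ is a bilinear form of norm at most one on a product of two $C^*$-algebras, then there are states $\phi_1,\phi_2,\psi_1,\psi_2$ such that
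\begin{equation}\label{eq.GT}
|W(x,g)|\leq\big(\phi_1(x^*x)+\phi_2(xx^*)\big)^{1/2}\big(\psi_1(g^*g)+\psi_2(gg^*)\big)^{1/2}.
\end{equation}
From now on, $\cC\coloneqq C_0(\R)+\C1$.

\begin{prop}[Arbitrary ideals]\label{prop.GT}
Let $\cI$ be an ideal of a unital $C^*$-algebra $\cA\subseteq B(H)$, and let $a_0,\ldots,a_m$ be self-adjoint with $g(a_j)\in\cA$ for all $g\in\cC$. If $\varphi\in\cC^{\otimes(m+1)}$ is symmetric, $b_1,\ldots,b_{m-1}\in\cA$, and $b_m\in\cI$, then $T\coloneqq\varphi(a_0,\ldots,a_m)\sh[b_1,\ldots,b_m]\in\cI$ and
\[
\|T\|_{\cI}\leq2\sqrt2\,\|\varphi\|_{\h}\|b_1\|\cdots\|b_{m-1}\|\,\|b_m\|_{\cI}.
\]
\end{prop}
\begin{proof}
Membership is clear because the tensor is algebraic. Normalize all the norms on the right side to be $1$. Let $u\in\cA\otimes\cC$ be the image of $\varphi$ under the linear map
\[
g_0\otimes\cdots\otimes g_m\mapsto\big(g_0(a_0)b_1\cdots b_{m-1}g_{m-1}(a_{m-1})\big)\otimes g_m.
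\]
Take a factorization by contractive finite matrices over $\cC$, as in Lemma \ref{lem.h}(ii). It gives
\[
u=\sum_ix_i\otimes g_i,\qquad\sum_ix_ix_i^*\leq1,\quad\sum_i|g_i|^2\leq1.
\]
By symmetry, we also have $\varphi(\lambda_0,\ldots,\lambda_m)=\alpha_0(\lambda_m)\alpha_1(\lambda_0)\cdots\alpha_m(\lambda_{m-1})$. This gives a second representation
\[
u=\sum_iy_i\otimes\tilde g_i,\qquad\sum_iy_i^*y_i\leq1,\quad\sum_i|\tilde g_i|^2\leq1.
\]
Let $\ell\in\cI^*$ have norm one. The form $W(x,g)\coloneqq\ell(xb_mg(a_m))$ on $\cA\times\cC$ has norm at most one, and $W(u)=\ell(T)$. Apply \eqref{eq.GT}, and put $\psi\coloneqq(\psi_1+\psi_2)/2$. Map $\cA$ diagonally into the direct sum of the Hilbert spaces defined by $\phi_1(x^*x)$ and $\phi_2(xx^*)$, and extend $W$ in its first variable by orthogonal projection. We obtain $W=W_1+W_2$ with
\[
|W_1(x,g)|^2\leq2\phi_1(x^*x)\psi(|g|^2)\quad\text{and}\quad|W_2(x,g)|^2\leq2\phi_2(xx^*)\psi(|g|^2).
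\]
The first representation of $u$ gives $|W_2(u)|\leq\sqrt2$, and the second gives $|W_1(u)|\leq\sqrt2$. Thus $|\ell(T)|\leq2\sqrt2$.
\end{proof}

\section{Differentiating operator functions}

\subsection{The spaces \texorpdfstring{$OD^k(\R)$ and $OD^k_0(\R)$}{ODk and ODk0}}

We begin with a weighted Bernstein inequality. For $m=1$, this use of Cauchy integrals goes back to \cite{ABF} and to Aleksandrov; please see \cite{AP}.

\begin{lem}\label{lem.Bern}
Let $g_1,\ldots,g_N$ be bounded continuous functions with $\operatorname{supp}\widehat g_n\subseteq[-\sigma_n,\sigma_n]$, where $\sigma_n>0$. For $m\geq1$,
\[
\Big[\sum_ng_n\Big]_m\leq e\,\sup_{\lambda\in\R}\sum_n\sigma_n^m\big(\Pi_{2/\sigma_n}*|g_n|\big)(\lambda).
\]
In particular, $[g_1]_m\leq e\,\sigma_1^m\|g_1\|_\infty$.
\end{lem}
\begin{proof}
Put $\delta_n\coloneqq1/\sigma_n$, and let $\Gamma_n$ be the oriented boundary of the strip $|\operatorname{Im}z|<\delta_n$. The function $g_n$ is entire, and $e^{\pm i\sigma_nz}g_n(z)$ is bounded for $\pm\operatorname{Im}z\geq0$. Poisson's formula therefore gives $|g_n(t\pm i\delta_n)|\leq e\,(\Pi_{\delta_n}*|g_n|)(t)$. By Cauchy's formula,
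\[
\sum_ng_n^{[m]}(\lambda_0,\ldots,\lambda_m)=\sum_n\frac1{2\pi i}\int_{\Gamma_n}\frac{g_n(z)\,dz}{(z-\lambda_0)\cdots(z-\lambda_m)}.
\]
This is a factorization through $K\coloneqq\bigoplus_nL^2\big(\Gamma_n,(2\pi)^{-1}\delta_n^{1-m}|g_n(z)|\,|dz|\big)$. The $m-1$ inner factors are the contractive multiplications by $|\operatorname{Im}z|/(z-\lambda)$. The two outer factors are given, up to unimodular functions, by the vector $(z-\lambda)^{-1}\in K$. The square of its norm is at most $e\sum_n\delta_n^{-m}(\Pi_{\delta_n}*\Pi_{\delta_n}*|g_n|)(\lambda)$, and $\Pi_\delta*\Pi_\delta=\Pi_{2\delta}$.
\end{proof}

Let $\cG$ be the space of smooth $g$ with $[g]_m<\infty$ for all $m\geq1$. The $m^{\text{th}}$ divided difference of $(z-\lambda)^{-1}$ is $\prod_j(z-\lambda_j)^{-1}$. Differentiating in $z$ and using partial fractions, we see that $r^{[m]}\in\cC^{\otimes(m+1)}$ for all $r\in\cR$ and $m\geq1$. In particular, $\cR\subseteq\cG$.

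\begin{lem}[Approximation]\label{lem.approx}
\leavevmode
\begin{enumerate}[(i)]
\item If $f$ is Lipschitz and $m\geq2$, then $[V_nf]_m\leq C_m2^{n(m-1)}\|f'\|_\infty$. If also $f\in C^1(\R)$, then $[V_nf]_1\leq\|\eta\|_{L^1}[f]_1$.
\item $OD^k(\R)$ is the $\|\cdot\|_{(k)}$-closure of $\cG$ in $C^k(\R)$. If $f\in OD^k(\R)$, then $\|V_nf-f\|_{(k)}\to0$ as $n\to\infty$.
\item If $g\in\cC$, then $V_ng\in OD^k_0(\R)$.
\item If $f\in PB^1(\R)\cap PB^k(\R)$, then $f\in OD^k(\R)$. If in addition $f'(\lambda)$ has a limit as $|\lambda|\to\infty$, then $f\in OD^k_0(\R)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\|\Delta_jf\|_\infty\leq C2^{-j}\|f'\|_\infty$, so $[\Delta_jf]_m\leq C_m2^{j(m-1)}\|f'\|_\infty$ by Lemma \ref{lem.Bern}. For $m\geq2$, $(V_jf)^{(m)}\to0$ uniformly as $j\to-\infty$, so we may sum over $j\leq n$. The second assertion follows from the translation invariance of $[\cdot]_1$.

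(ii) For $g\in C^{m+1}(\R)$, telescoping gives
\[
(g(\cdot+s)-g)^{[m]}(\lambda_0,\ldots,\lambda_m)=s\sum_{j=0}^mg^{[m+1]}(\lambda_0+s,\ldots,\lambda_j+s,\lambda_j,\ldots,\lambda_m).
\]
Merging the two adjacent factors that depend on $\lambda_j$, we get
\begin{equation}\label{eq.trans}
[g(\cdot+s)-g]_m\leq(m+1)\,|s|\,[g]_{m+1}.
\end{equation}
Thus $\cG\subseteq OD^k(\R)$. The latter space is closed because the seminorms are translation invariant. If $f\in OD^k(\R)$, then $\|f(\cdot-s)-f\|_{(k)}$ is bounded and, by \eqref{eq.trans} for $m<k$, tends to $0$ with $s$. Integrating against $|\eta_n(s)|$ shows that $V_nf\to f$, and $V_nf\in\cG$ by (i).

(iii) For $r\in\cR$, the map $s\mapsto r(\cdot-s)\in\cR$ is bounded and Lipschitz for $\|\cdot\|_{(k)}$, by \eqref{eq.trans}. Approximation by Riemann sums gives $V_nr\in OD^k_0(\R)$. Bounded rational functions $r$ are uniformly dense in $\cC$, and $\|V_n(g-r)\|_{(k)}\leq C_{n,k}\|g-r\|_\infty$ by Lemma \ref{lem.Bern}.

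(iv) Lemma \ref{lem.Bern} gives $\Delta_nf\in\cG$ and $\sum_{n\in\Z}\|\Delta_nf\|_{(k)}<\infty$. The function $f'-\sum_n(\Delta_nf)'$ is bounded and has Fourier support in $\{0\}$, so it is a constant $c$. Hence $c\lambda+\sum_{|n|\leq N}\Delta_nf\to f$ for $\|\cdot\|_{(k)}$, and $f\in OD^k(\R)$. Each $\Delta_nf$ is the convolution of $f'$ with a Schwartz function. So if $f'\in\cC$, then $\Delta_nf\in\cC$, and $\Delta_nf=V_{n+1}\Delta_nf\in OD^k_0(\R)$ by (iii).
\end{proof}

Note that (iv), applied for all $k$, gives $C_c^\infty(\R)\subseteq\cG$.

\subsection{Derivatives of operator functions in ideals}

We differentiate on a dense class of functions and then pass to the limit, as in \cite{NLFC}.

\begin{thm}[Sufficiency]\label{thm.suff}
In each of the following cases, $f_a\in C^k(\cI_{\sa};\cI)$ and \eqref{eq.der} holds.
\begin{enumerate}[(i)]
\item $f\in OD^k(\R)$, $\cI$ is a pinching invariant ideal of a von Neumann algebra $\cM$, and $a$ is self-adjoint and affiliated with $\cM$.
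\item $f\in OD^k_0(\R)$, $\cI$ is any ideal of a von Neumann algebra $\cM$, and $a$ is self-adjoint and affiliated with $\cM$.
\item $f\in OD^k_0(\R)$, $\cI$ is any ideal of a unital $C^*$-algebra $\cA$, and $a\in\cA_{\sa}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\mathcal D\coloneqq\cG$ in case (i) and $\mathcal D\coloneqq\cR$ in the other cases. By Propositions \ref{prop.PI} and \ref{prop.GT}, there are constants $L_m$ such that
\begin{equation}\label{eq.est}
\big\|g^{[m]}(a_0,\ldots,a_m)\sh[b_1,\ldots,b_m]\big\|_{\cI}\leq L_m[g]_m\|b_1\|_{\cI}\cdots\|b_m\|_{\cI}
\end{equation}
for all $m\geq1$, $g\in\mathcal D$, $a_j\in a+\cI_{\sa}$, and $b_j\in\cI$. For $c\in\cI_{\sa}$, let $T_m^g(c)$ be the bounded $m$-linear map $g^{[m]}(a+c,\ldots,a+c)\sh[\,\cdot\,]\colon\cI^m\to\cI$. Let $T_0^g(c)\coloneqq g_a(c)$, which lies in $\cI$ by \eqref{eq.pert0}.

Fix $c,h\in\cI_{\sa}$ and $m\geq0$, and put $x\coloneqq a+c$. Changing one operator at a time, Lemma \ref{lem.pert} gives
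\[
\big(T_m^g(c+h)-T_m^g(c)\big)[b]=\sum_{j=0}^mg^{[m+1]}(\underbrace{x+h,\ldots,x+h}_{j+1},x,\ldots,x)\sh[b_1,\ldots,b_j,h,b_{j+1},\ldots,b_m].
\]
By Lemma \ref{lem.pert} again and \eqref{eq.est} at order $m+2$, replacing each $x+h$ by $x$ changes the right side by $O(\|h\|_{\cI}^2)$ in the norm of $m$-linear maps. So $T_m^g$ is Fr\'echet differentiable, and its derivative is obtained by inserting $h$ into $T_{m+1}^g$ in all $m+1$ positions. By induction, $g_a$ is smooth and satisfies \eqref{eq.der} at every order.

Now choose $g_n\in\mathcal D$ with $\|g_n-f\|_{(k)}\to0$. By \eqref{eq.est} and \eqref{eq.pert0}, for $0\leq m\leq k$ the maps $T_m^{g_n}$ are uniformly Cauchy on bounded subsets of $\cI_{\sa}$. Their limit is $T_m^f$, because the operator norm of an MOI is controlled by the Haagerup norm of its symbol. Thus $f_a$ takes values in $\cI$, and $(g_n)_a$ converges to it with locally uniform convergence of the first $k$ derivatives. This proves the theorem.
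\end{proof}

\subsection{Necessity of the condition on the function}\label{sec.nec}

The passage to direct sums in the next proof is familiar from the case $k=1$ \cite{KS,AP}.

\begin{prop}\label{prop.nec}
If $f$ satisfies {\rm(iii)} or {\rm(iv)} of Theorem \ref{thm.A}, then $f\in OD^k(\R)$.
\end{prop}
\begin{proof}
Taking $a$ scalar and $b$ a multiple of a projection shows that $f$ is $k$-times differentiable on $\R$. Let $\mathcal H$ be the set of pairs $(A,B)$ of Hermitian matrices of equal, arbitrary size with $\|B\|\leq1$. We claim that
\begin{equation}\label{eq.Taylor}
f(A+tB)=f(A)+\sum_{m=1}^kt^mc_m(A,B)+o(|t|^k)\quad(t\to0),
\end{equation}
where the coefficients are bounded on $\mathcal H$ and the remainder is uniform on $\mathcal H$. A failure of boundedness or uniformity would occur along a sequence. So it is enough to prove the claim for each sequence $(A_n,B_n)$ in $\mathcal H$.

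In case (iii), apply Taylor's theorem with Peano remainder to $a=\bigoplus_nA_n$ and $b=\bigoplus_nB_n$, and compress to the summands. In case (iv), place the $n^{\text{th}}$ pair, padded with zeros, in the matrix algebra under $e_{d_n}$, where $d_1<d_2<\cdots$. Let $a$ be the direct sum of these copies of $A_n$, extended by zero. The copies of $B_n$ are bounded in $\cI$, and $f_a(tB_n)$ is the copy of $f(A_n+tB_n)-f(A_n)$. Taylor's theorem for $f_a$ at $0$ and the inequality $\|\cdot\|\leq C_{\cI}\|\cdot\|_{\cI}$ prove the claim.

Since $c_m(\lambda,1)=f^{(m)}(\lambda)/m!$, the derivative $f'$ is bounded. By \eqref{eq.Taylor},
\[
k!\,c_k(A,B)=\lim_{t\to0}t^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kjf(A+jtB)
\]
uniformly on $\mathcal H$. For fixed $t$ and real $s$, replacing $A$ by $A+s1$ changes the expression under the limit by at most $2^k|t|^{-k}\|f'\|_\infty|s|$. It follows that
\[
\gamma(s)\coloneqq\sup_{\mathcal H}\|c_k(A+s1,B)-c_k(A,B)\|\to0\quad\text{as }s\to0.
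\]
In particular, $f\in C^k(\R)$. For such $f$, the Daletskii--Krein formula for matrices \cite{DK,Hiai} says that $c_m(A,B)=f^{[m]}(A,\ldots,A)\sh[B,\ldots,B]$ for $1\leq m\leq k$. Lemma \ref{lem.h}(iii) now gives $\|f\|_{(k)}<\infty$ and $[f(\cdot+s)-f]_k\leq2^k\gamma(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.D}]
Clearly (ii) implies (iii), and (i) implies (iii) by Theorem \ref{thm.suff}. Assume (iii), and fix $R>0$. Choose a real $\theta\in C_c^\infty(\R)$ equal to the identity on $[-R,R]$, and put $g\coloneqq f\circ\theta$. For self-adjoint $a$ on $\ell^2$ and $b\in B(\ell^2)_{\sa}$, the curve $t\mapsto\theta(a+tb)\in B(\ell^2)_{\sa}$ is smooth by Theorem \ref{thm.suff}. By the chain rule and Proposition \ref{prop.nec}, $g\in OD^k(\R)$. Since $g=f$ on $[-R,R]$, this proves (i). Moreover, $g\in\cC$, so $g\in OD^k_0(\R)$ by Lemma \ref{lem.approx}(ii) and (iii). In the setting of (ii), $g_a$ is therefore $C^k$ by Theorem \ref{thm.suff}(iii). It agrees with $f_a$ on the open set $\{b\in\cI_{\sa}:\|a\|+\|b\|<R\}$, and $R$ is arbitrary.
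\end{proof}

\subsection{Necessity of the conditions at infinity}

If $[f]_1<\infty$, then $f(\lambda)/\lambda$ has a limit as $|\lambda|\to\infty$. This is a known property of operator Lipschitz functions \cite{AP}, and we recall the reason. Write $f^{[1]}(\lambda,\mu)=\la u_\lambda,v_\mu\ra$ with bounded families of vectors. Two cluster values of $f(\lambda)/\lambda$, along sequences $\lambda_n$ and $\mu_l$, are the two iterated limits of $f^{[1]}(\lambda_n,\mu_l)$. They coincide, as one sees by passing to subsequences along which $u_{\lambda_n}$ and $v_{\mu_l}$ converge weakly.

In the next two proofs we subtract a linear function from $f$, so that $f(\lambda)/\lambda\to0$. Then
\begin{equation}\label{eq.decay}
\lim_{|\mu|\to\infty}f^{[1]}(\lambda,\mu)=0\quad\text{for each }\lambda\in\R.
\end{equation}
The first result is a von Neumann algebra counterpart of the theorem from \cite{MSZ} quoted in the introduction.

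\begin{prop}\label{prop.pinchnec}
Suppose that $f\in OD^1(\R)$ is $C^1$ along an ideal $\cI$ and that $f'(\lambda)$ has no limit as $|\lambda|\to\infty$. Then $\cI$ is pinching invariant.
\end{prop}
\begin{proof}
There are $\e>0$ and distinct $\lambda_n$ with $|\lambda_n|\to\infty$ and $|f'(\lambda_n)|\geq\e$. By \eqref{eq.decay}, after passing to a subsequence we have $|f^{[1]}(\lambda_l,\lambda_n)|\leq2^{-n}$ for $l<n$. Let $\cP$ be the pinching by $(r_n)$, put $a\coloneqq\sum_n\lambda_nr_n$, and let $b\in\cI_{\sa}$. The derivative $Df_a(0)[b]\in\cI$ is also the directional derivative in the operator norm. By Theorem \ref{thm.suff} for the ideal $\cM$, it equals
\[
f^{[1]}(a,a)\sh b=f'(a)\,\cP(b)+\sum_{l\neq n}f^{[1]}(\lambda_l,\lambda_n)\,r_lbr_n.
\]
The series converges absolutely in $\cI$, and $f'(a)$ is invertible in $\cM$. Thus $\cP(b)\in\cI$. Finally, $\cI_{\sa}$ spans $\cI$.
\end{proof}

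\begin{prop}\label{prop.OD0}
If $f\in OD^k(\R)$ is $C^1$ along the ideal $\cJ$ of Example \ref{ex.J}, then $f\in OD^k_0(\R)$.
\end{prop}
\begin{proof}
For a finitely supported probability measure $\nu$ on $\R$, consider the matrix
\[
K_\nu\coloneqq\big[\nu(\lambda)^{1/2}f^{[1]}(\lambda,\mu)\,\nu(\mu)^{1/2}\big]_{\lambda,\mu\in\operatorname{supp}\nu}.
\]
It equals $f^{[1]}(A,A)\sh p$, where $A$ is diagonal and $p$ is the projection onto the unit vector $\nu^{1/2}$. Given a sequence $(\nu_n)$, differentiate at $a=(A_n)$ in the direction $(p_n)\in\cJ$. This shows that $(K_{\nu_n})\in\cJ$.

Put $U_R\coloneqq\{\lambda:|\lambda|\geq R\}$. We claim that $\|f^{[1]}|_{U_R\times U_R}\|_{\h}\to0$ as $R\to\infty$. Suppose not. Taking $\nu=(|\xi|^2+|\xi'|^2)/2$ in \eqref{eq.Schur}, we find $\e>0$ such that every $U_R$ supports some $\nu$ with $\|K_\nu\|_{\cS_1}\geq\e$. By \eqref{eq.decay}, we can choose $n$ such measures with disjoint supports so that $|f^{[1]}|\leq1/n$ between different supports. Let $\nu_n$ be their average. The block diagonal part of $K_{\nu_n}$ has trace norm at least $\e$ and operator norm at most $\|f'\|_\infty/n$. The remaining part has Hilbert--Schmidt norm at most $1/n$. Hence $\|K_{\nu_n}\|\to0$ while $\|K_{\nu_n}\|_{\cS_1}\geq\e$. This contradicts \eqref{eq.J} and proves the claim.

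Next, $\e_R\coloneqq\sup_\lambda|f(\lambda)|/(|\lambda|+R)\to0$. On $U_{2R}\times[-R,R]$, the expansion
\[
f^{[1]}(\lambda,\mu)=\Big(\frac{f(\lambda)}\lambda-\frac{f(\mu)}\lambda\Big)\sum_{j\geq0}\Big(\frac\mu\lambda\Big)^j
\]
bounds the Haagerup norm by $5\e_R$. Together with the claim, this gives $\|f^{[1]}|_{U_{2R}\times\R}\|_{\h}\to0$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and put $\chi_R\coloneqq\chi(\cdot/R)$. Then
\[
(f-f\chi_R)^{[1]}(\lambda,\mu)=(1-\chi_R(\lambda))f^{[1]}(\lambda,\mu)-\frac{f(\mu)}{\mu+iR}\,\psi\Big(\frac\lambda R,\frac\mu R\Big),
\]
where $\psi(\lambda,\mu)\coloneqq(\mu+i)\chi^{[1]}(\lambda,\mu)=((\cdot+i)\chi)^{[1]}(\lambda,\mu)-\chi(\lambda)$ has finite Haagerup norm. Therefore, $[f-f\chi_R]_1\to0$.

We finish with Lemma \ref{lem.approx}. By (iii), $V_n(f\chi_R)\in OD^k_0(\R)$. By (i), these functions converge to $V_nf$ for $\|\cdot\|_{(k)}$ as $R\to\infty$. By (ii), $V_nf\to f$.
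\end{proof}

\appendix
\section{Examples of functions}

\subsection{Proof of Theorem \ref{thm.E}}\label{app.E}

By Lemma \ref{lem.Bern} with $\sigma_n=2^{n+1}$, for $l<N$ and $m\geq1$ we have
\begin{equation}\label{eq.LP}
[V_Nf-V_lf]_m\leq e\,2^m\sup_\lambda\sum_{l<n\leq N}2^{nm}\omega_n(\lambda).
\end{equation}
As $l\to-\infty$, the functions $(V_lf)'$ stay bounded and their derivatives tend to zero uniformly. So a subsequence converges locally uniformly to a constant. By lower semicontinuity and the first hypothesis, \eqref{eq.LP} gives $[V_0f]_1<\infty$. Hence $V_Nf\in\cG$ for all $N\geq0$, by \eqref{eq.LP} and Lemma \ref{lem.approx}(i). By the second hypothesis, $(V_Nf)_{N\geq0}$ is Cauchy for $\|\cdot\|_{(k)}$. In particular, its derivatives of orders $1,\ldots,k$ converge uniformly. Since $V_Nf\to f$ uniformly, we get $f\in C^k(\R)$, and $\|V_Nf-f\|_{(k)}\to0$ by lower semicontinuity. Thus $f\in OD^k(\R)$.

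Since $\omega_n\leq\|\Delta_nf\|_\infty$, the hypotheses hold on $PB^1(\R)\cap PB^k(\R)$. For strictness, take $\psi\neq0$ with $\widehat\psi\in C_c^\infty((1,2))$, and let
\[
f\coloneqq\sum_{n\geq1}g_n,\qquad g_n(\lambda)\coloneqq n^{-1}4^{-nk}\psi\big(4^n(\lambda-1/n)\big).
\]
Then $\Delta_jf=0$ for $j\leq1$, while $\Delta_{2n}f=V_{2n}g_n$ and $\Delta_{2n+1}f=g_n-V_{2n}g_n$. By scaling,
\[
2^{jk}\omega_j(\lambda)\leq Cn^{-1}\big(1+4^n|\lambda-1/n|\big)^{-2}\quad\text{for }j\in\{2n,2n+1\},
\]
and $|g_n'|$ obeys the same bound. The intervals $|\lambda-1/n|<1/(4n^2)$ are disjoint, so $\sum_n(1+4^n|\lambda-1/n|)^{-2}$ is bounded on $\R$. Hence $f$ is Lipschitz and satisfies the hypotheses. However, $\sum_j2^{jk}\|\Delta_jf\|_\infty\geq\sum_n\|\psi\|_\infty/n=\infty$. \qed

\subsection{First order conditions do not suffice}

If $f\in OD^2(\R)$, then $f,f'\in OD^1(\R)$, by \eqref{eq.trans} and the identity $(f')^{[1]}(\lambda,\mu)=f^{[2]}(\lambda,\lambda,\mu)+f^{[2]}(\lambda,\mu,\mu)$. The converse is false.

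\begin{prop}\label{prop.first}
There is $f\in C^2(\R)$ such that $f,f'\in OD^1(\R)$ and $[f]_2=\infty$.
\end{prop}
\begin{proof}
The functions $f$ with $f,f'\in OD^1(\R)$ and $f(0)=0$ form a Banach space under $[f]_1+[f']_1$, on which $[\cdot]_2$ is lower semicontinuous. By the uniform boundedness principle, it suffices to show that $[\cdot]_2$ is unbounded on the unit ball. We use the fact that triangular truncation of $N\times N$ matrices has norm of exact order $\log N$ \cite{KP}. Fix $\psi\in C_c^\infty((2,3))$ with $\psi(5/2)=1$, and let
\[
F_N(\lambda)\coloneqq\sum_{n=1}^N16^{-n}\psi(4^n\lambda).
\]
By scaling, $[F_N]_1\leq[\psi]_1$.

To estimate $g\coloneqq F_N'$, partition $\R\setminus\{0\}$ into the sets $J_n\coloneqq\{1<4^n|\lambda|\leq4\}$, $n\in\Z$; the origin may be ignored by continuity. For fixed $d$, the Haagerup norm of a function supported on $\bigcup_nJ_n\times J_{n+d}$ is the supremum of its norms on these blocks. If $|d|\leq1$, then $g^{[1]}$ has norm at most $2[\psi']_1$ on each block. The function $u(\lambda)\coloneqq g(\lambda)/\lambda$ is bounded uniformly in $N$ and vanishes outside $J_1\cup\cdots\cup J_N$. If $d\geq2$, then on $J_n\times J_{n+d}$ the function
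\[
g^{[1]}(\lambda,\mu)-u(\lambda)=(u(\lambda)-u(\mu))\sum_{j\geq1}(\mu/\lambda)^j
\]
has norm $O(4^{-d})$. The case $d\leq-2$ is symmetric. Up to a term of bounded norm, $g^{[1]}$ is therefore the sum of $u(\lambda)\sum_n\sum_{d\geq2}1_{J_n}(\lambda)1_{J_{n+d}}(\mu)$ and its transpose. Thus $[F_N']_1=O(\log N)$.

Finally, $F_N$ vanishes near every power of $4$. Hence, for $1\leq i,n,l\leq N$,
\[
F_N^{[2]}\big(4^{-i},\tfrac524^{-n},4^{-l}\big)=t_{in}t_{ln},\qquad t_{in}\coloneqq\big(\tfrac52-4^{n-i}\big)^{-1}.
\]
The matrix $t$ differs from $\frac251_{\{i>n\}}$ by a Toeplitz matrix with summable coefficients. So for large $N$ there is a contraction $X$ whose entrywise product with $t$ satisfies $\|t\circ X\|\geq c\log N$. The corresponding MOI sends $[X,X^*]$ to $(t\circ X)(t\circ X)^*$, and therefore $[F_N]_2\geq c^2\log^2N$.
\end{proof}

\end{document}
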